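\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\un}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bc}{\mathbf c}
\newcommand{\kbar}{\overline{\mathbf k}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\MM}{\mathbb M}
\newcommand{\TT}{\mathcal T}
\newcommand{\HL}{\mathcal H^A_{\mathrm{LOT}}}
\newcommand{\HB}{\mathcal H^A_{\mathrm{BCK}}}
\newcommand{\DL}{\Delta_{\mathrm{LOT}}}
\newcommand{\DB}{\Delta_{\mathrm{BCK}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Adm}{Adm}

\begin{document}
\title[The coproduct of multi-indices]{A short proof of the coproduct formula for decorated multi-indices}
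\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Zhu, Gao and Manchon for the coproduct of the Hopf algebra of decorated multi-indices. It rests on Leibniz' rule and on the fact that their pairing makes differentiation the transpose of multiplication, and it uses neither trees nor operads. As a complement, we obtain their extraction-contraction theorem from one bijection on labelled trees.
\end{abstract}
\maketitle

\noindent{\bf Keywords:} Multi-indices, Novikov algebra, Hopf algebra, Fischer pairing, admissible cut.

\noindent{\bf MSC classification:} 16T30, 17A30, 05C05.

\section{Introduction}
Multi-indices serve as a substitute for decorated trees in the theory of regularity structures, where P.~Linares, F.~Otto and M.~Tempelmayr organised them into a Hopf algebra \cite{LOT23}. The version $\HL$ suited to rough paths \cite{L23} is dual to the enveloping algebra of the free Novikov algebra on a set $A$ of decorations \cite{DL02,BD23}. Z.~Zhu, X.~Gao and D.~Manchon fixed a pairing and found a formula for its coproduct, which can be read as a sum over admissible cuts \cite[Theorem 13]{ZGM24}. Their proof embeds $\HL$ into the Hopf algebra of rooted forests, enlarges the latter to forests with free edges, and compares symmetry factors through three orbit-stabiliser arguments.

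\medskip
We prove this formula in half a page, for any $A$, from the definition of the coproduct. A product of $r$ monomials acts on the free Novikov algebra as an operator $\bx^{\bmm}\partial^r$, where the derivation $\partial$ raises the indices of the variables. The pairing of \cite{ZGM24} is the classical one of E.~Fischer \cite{F18}, for which multiplication by a variable and differentiation with respect to it are transposes of each other. The operator is therefore transposed by reading it backwards:
\[
(\bx^{\bmm}\partial^r)^*=\dbar^{\,r}D^{\bmm},
\]
where $\dbar$ lowers the indices and $D^{\bmm}$ is an iterated partial derivative. Applied to a monomial, the right-hand side produces both the trunk and its coefficient. The only result we rely on is the Guin--Oudom construction, which is needed to define $\HL$ in the first place.

\medskip
Section \ref{sect:def} contains the definitions. The formula is stated and proved in Paragraph \ref{par:main} (Theorem \ref{main}), and rewritten with admissible cuts in Paragraph \ref{par:cuts}. Section \ref{sect:trees} is a complement, on which the proof does not depend. We show there that labelling the vertices matches cuts of monomials with cuts of trees, and also gives the second theorem of \cite{ZGM24}, on extraction-contraction (Theorem \ref{ec}).

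\medskip
The closest earlier work is that of Y.~Bruned and Y.~Hou \cite[Section 3]{BH24}, and of J.-D.~Jacques and L.~Zambotti \cite{JZ23}, who also treat the larger Hopf algebras of regularity structures. The strategy of dualising a closed expression of the product is theirs, and this expression, Equation \eqref{action} below, is well known (see also \cite{BEH24}). They compute the coefficients of the coproduct for other pairings, so that a change of basis is still needed to reach the formula of \cite{ZGM24}. Our simplification is to transpose the whole operator by Fischer's rule. This replaces the computation of coefficients and the change of basis, and it contains the identity $\partial^*=\dbar$, which is checked separately in \cite[Proposition 4]{ZGM24}.

\medskip
Another route is due to L.~Foissy \cite[Proposition 3.14 and Theorem 3.16]{F25}, who derives the undecorated formula, and the compatibility of both coproducts with trees, from a general construction of bialgebras out of operads. The coefficients of the embedding into forests are studied further in \cite{ZLG26}. In Section \ref{sect:trees}, trading symmetry factors for labels is the usual device of the theory of species \cite{J81}, and the decomposition of a labelled tree into blocks is the one underlying the operad of F.~Chapoton and M.~Livernet \cite{CL01}.

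\section{The Hopf algebra of multi-indices}\label{sect:def}
\subsection{Reminder on the Guin--Oudom construction}
We work over a field $\mathbb K$ of characteristic zero. Let $(N,\rhd)$ be a left pre-Lie algebra, which means that $P\rhd(Q\rhd R)-(P\rhd Q)\rhd R$ is symmetric in $P$ and $Q$. Its symmetric algebra $S(N)=\bigoplus_{n\ge0}S^n(N)$ has product $\odot$ and unit $\un$. It carries the deshuffle coproduct $X\mapsto\sum X_1\otimes X_2$, for which the elements of $N$ are primitive. By \cite[Section 2]{OG08}, the product $\rhd$ extends uniquely to $S(N)$ in such a way that
\begin{gather}
\un\rhd Y=Y,\qquad X\rhd(Y\odot Z)=\sum(X_1\rhd Y)\odot(X_2\rhd Z),\label{go1}\\
(P\odot X)\rhd Y=P\rhd(X\rhd Y)-(P\rhd X)\rhd Y\label{go2}
\end{gather}
for $P\in N$ and $X,Y,Z\in S(N)$. Moreover the Grossman--Larson product
\begin{equation}\label{gl}
X\star Y:=\sum X_1\odot(X_2\rhd Y)
\end{equation}
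and the deshuffle coproduct make $S(N)$ a Hopf algebra with unit $\un$, isomorphic to the enveloping algebra of $N$.

By \eqref{go1}, the map $P\rhd-$ is a derivation for $\odot$, so it preserves each $S^n(N)$. By \eqref{go2} and induction, every map $X\rhd-$ preserves each $S^n(N)$.

\subsection{The free Novikov algebra}
Let $A$ be a set, and let $\overline N$ be the polynomial algebra in the variables $x_j^a$, with $a\in A$ and $j\ge-1$. A multi-index is a finitely supported family $\bk=(k_j^a)$ of nonnegative integers. We write
\[
\bx^{\bk}:=\prod_{a,j}(x_j^a)^{k_j^a},\qquad
D^{\bk}:=\prod_{a,j}(D_j^a)^{k_j^a},\qquad
\bk!:=\prod_{a,j}k_j^a!,\qquad
\wt\bk:=\sum_{a,j}jk_j^a,
\]
where $D_j^a$ is the partial derivative with respect to $x_j^a$. The integer $\wt\bk$ is the \textsl{weight} of $\bx^\bk$. The two derivations
\begin{equation}\label{der}
\partial:=\sum_{a\in A,\,j\ge-1}x_{j+1}^aD_j^a,\qquad
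\dbar:=\sum_{a\in A,\,j\ge-1}x_j^aD_{j+1}^a
\end{equation}
respectively raise and lower the weight by one. From now on, $N$ is the span of the monomials of weight $-1$, with the pre-Lie product $P\rhd Q:=P\,\partial Q$. It is the free Novikov algebra on $A$ \cite{DL02}, although freeness will play no role.

\subsection{The pairing}
We endow $\overline N$ with the symmetric pairing $\langle\bx^\bk,\bx^\bn\rangle:=\bk!\,\delta_\bk^\bn$. The space $S(N)$ has a basis formed by the products $\MM=\bx^{\bk^1}\odot\cdots\odot\bx^{\bk^r}$ of $r\ge0$ monomials of weight $-1$. If $\ell_1,\ldots,\ell_p$ are the multiplicities of the distinct factors of $\MM$, we set, following \cite{ZGM24},
\[
\sigma(\MM):=\ell_1!\cdots\ell_p!\;\bk^1!\cdots\bk^r!,\qquad
\langle\MM,\MM'\rangle:=\sigma(\MM)\,\delta_{\MM}^{\MM'}.
\]
The two pairings agree on $N$.

Counting the variables of each decoration gives a grading of the Hopf algebra $S(N)$ with finite-dimensional components. By definition $\HL$ is the graded dual, identified with $S(N)$ through the pairing. Its product, the transpose of the deshuffle coproduct, is $\odot$ by the binomial formula. Its coproduct is given by
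\begin{equation}\label{dual}
\langle\DL(Z),X\otimes Y\rangle=\langle Z,X\star Y\rangle.
\end{equation}
As in any Hopf algebra, $\DL$ is a unital algebra morphism, so it is determined by its values on the monomials of weight $-1$.

\section{Computation of the coproduct}\label{sect:main}
\subsection{The explicit formula}\label{par:main}
\begin{thm}[{\cite[Theorem 13]{ZGM24}}]\label{main}
For every monomial $\bx^\bk$ of weight $-1$,
\begin{multline}\label{formula}
\DL(\bx^\bk)=\bx^\bk\otimes\un\\
+\sum_{r\ge0}\ \sum_{\bk=\bk^1+\cdots+\bk^r+\kbar}
\frac{\bk!}{\sigma(\bx^{\bk^1}\odot\cdots\odot\bx^{\bk^r})\,\kbar!}\;
\bx^{\bk^1}\odot\cdots\odot\bx^{\bk^r}\otimes\dbar^{\,r}\bx^{\kbar}.
\end{multline}
Here $\bk^1,\ldots,\bk^r$ are multi-indices of weight $-1$, taken up to order, and $\kbar$ is a multi-index, necessarily of weight $r-1$.\footnote{In \cite{ZGM24} the term $\bx^\bk\otimes\un$ is not displayed separately. As the example given there shows, it is the meaning assigned to the summand $r=1$, $\kbar=0$. In \eqref{formula} this summand is zero, since $\dbar$ kills the constants.}
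\end{thm}

\begin{proof}
Let $\mu:S(N)\to\overline N$ be the algebra morphism $P_1\odot\cdots\odot P_r\mapsto P_1\cdots P_r$. Leibniz' rule gives $\mu(P\rhd X)=P\,\partial\mu(X)$ for $P\in N$. It follows that
\begin{equation}\label{action}
X\rhd Q=\mu(X)\,\partial^rQ\qquad\text{for }X\in S^r(N),\ Q\in N.
\end{equation}
Indeed this holds for $r=0$, and \eqref{go2} takes us from $r$ to $r+1$:
\[
(P\odot X)\rhd Q=P\,\partial\big(\mu(X)\,\partial^rQ\big)-P\,\big(\partial\mu(X)\big)\,\partial^rQ=P\,\mu(X)\,\partial^{r+1}Q.
\]
Thus $\MM=\bx^{\bk^1}\odot\cdots\odot\bx^{\bk^r}$ acts on $N$ as $\bx^\bmm\partial^r$, where $\bmm:=\bk^1+\cdots+\bk^r$.

We now transpose this operator. For arbitrary multi-indices we have
\begin{equation}\label{diff}
D^\bmm\bx^\bk=\frac{\bk!}{\kbar!}\,\bx^{\kbar}\quad\text{if }\kbar:=\bk-\bmm\ge0,\qquad D^\bmm\bx^\bk=0\quad\text{otherwise},
\end{equation}
so that $\langle D^\bmm\bx^\bk,\bx^\bn\rangle=\bk!\,\delta_\bk^{\bmm+\bn}=\langle\bx^\bk,\bx^\bmm\bx^\bn\rangle$. Transposition therefore exchanges $x_j^a$ with $D_j^a$. Since it reverses products, it exchanges the two derivations \eqref{der}, and turns $\bx^\bmm\partial^r$ into $\dbar^{\,r}D^\bmm$.

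Finally, let $Y\in S^n(N)$. For $n\ge1$, all terms of $\MM\star Y$ in \eqref{gl} lie in $S^{\ge2}(N)$, which is orthogonal to $\bx^\bk$, except for the term $\MM\rhd Y$ when $n=1$. Hence
\[
\langle\bx^\bk,\MM\star Y\rangle=
\begin{cases}
\langle\bx^\bk,\MM\rangle&\text{if }Y=\un,\\
\langle\dbar^{\,r}D^\bmm\bx^\bk,Y\rangle&\text{if }n=1,\\
0&\text{if }n\ge2.
\end{cases}
\]
The polynomial $\dbar^{\,r}D^\bmm\bx^\bk$ has weight $-1$, so it belongs to $N$. By \eqref{dual} we get
\begin{equation}\label{operator}
\DL(\bx^\bk)=\bx^\bk\otimes\un+\sum_{\MM}\frac{\MM}{\sigma(\MM)}\otimes\dbar^{\,r}D^\bmm\bx^\bk,
\end{equation}
which is \eqref{formula} in view of \eqref{diff}.
\end{proof}

For example, take $\bx^\bk=x_{-1}^2x_0x_1$, with a single decoration. By \eqref{operator}, the right-hand factor attached to $x_{-1}\odot x_{-1}$ is
\[
\tfrac12\,\dbar^{\,2}D_{-1}^2(x_{-1}^2x_0x_1)=\dbar^{\,2}(x_0x_1)=3x_{-1}x_0,
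\]
in agreement with the example in \cite{ZGM24}.

\begin{rmk}
It is the factor $\bk!$ in the pairing which makes the transposition immediate. With the factor $\prod((j+1)!)^{k_j^a}$ used in \cite{BH24}, the transpose of $\partial$ sends $x_{-1}$, $x_0$ and $x_{-1}x_0$ to $0$, $x_{-1}$ and $2x_{-1}^2$ respectively, so it is not a derivation.
\end{rmk}

\subsection{Admissible cuts}\label{par:cuts}
The second form of the theorem in \cite{ZGM24} comes from reading the coefficients as multinomial numbers. Let us label the factors of $\bx^\bk$ by a finite set $V$, so that $\bx^\bk=\bx_V$ with the notation
\[
\bx_B:=\prod_{v\in B}x_{j(v)}^{a(v)},\qquad\wt B:=\sum_{v\in B}j(v)\qquad(B\subseteq V).
\]

\begin{defn}
An \textsl{admissible cut} of $\bx_V$ is a set $\bc=\{B_1,\ldots,B_r\}$ of $r\ge0$ disjoint subsets of $V$, each of weight $-1$. If $W$ is the complement of their union, its \textsl{pruning} and its \textsl{trunk} are
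\[
P^\bc:=\bx_{B_1}\odot\cdots\odot\bx_{B_r},\qquad R^\bc:=\dbar^{\,r}\bx_W,
\]
except that $R^\bc:=\un$ for the total cut $\bc=\{V\}$.
\end{defn}

\begin{cor}\label{cuts}
We have $\DL(\bx^\bk)=\sum_{\bc\in\Adm(\bx^\bk)}P^\bc\otimes R^\bc$, the sum being over all admissible cuts.
\end{cor}

\begin{proof}
Let $\MM=\bx^{\bk^1}\odot\cdots\odot\bx^{\bk^r}$ occur in \eqref{formula}. There are $\bk!/(\bk^1!\cdots\bk^r!\,\kbar!)$ tuples $(B_1,\ldots,B_r)$ of disjoint subsets with $\bx_{B_i}=\bx^{\bk^i}$, and each cut with pruning $\MM$ comes from $\ell_1!\cdots\ell_p!$ of them. The number of these cuts is thus $\bk!/(\sigma(\MM)\,\kbar!)$.
\end{proof}

\section{Labelled trees and extraction-contraction}\label{sect:trees}
\subsection{Reminder on rooted forests}
Let $\HB$ be the polynomial algebra on the isomorphism classes of $A$-decorated rooted trees. For a tree $t$ with vertex set $V$, the Butcher--Connes--Kreimer coproduct \cite{CK98} and, when $A=\{*\}$, the extraction-contraction coproduct \cite{CEM11} are
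\[
\DB(t)=t\otimes\un+\sum_Wt|_{V\setminus W}\otimes t|_W,\qquad
\Gamma(t)=\sum_\pi\Big(\prod_{B\in\pi}t|_B\Big)\otimes t/\pi.
\]
Here $W$ runs over the connected subsets of $V$ containing the root, $\pi$ runs over the partitions of $V$ into connected blocks, and $t/\pi$ is the tree obtained by collapsing each block. Both maps are extended multiplicatively.

Let $a(v)$ be the decoration of a vertex $v$, let $f_t(v)$ be its number of children, and set $\Phi(t):=\prod_vx^{a(v)}_{f_t(v)-1}$. The embedding considered in \cite{ZGM24} is the algebra morphism $\jmath:\HL\to\HB$ given by
\[
\jmath(\bx^\bk):=\sum_{t,\ \Phi(t)=\bx^\bk}\frac{\bk!}{|\mathrm{Aut}\,t|}\,t.
\]

\subsection{The embedding in terms of labelled trees}
Let $\bx_W$ be a monomial whose factors are labelled by a nonempty set $W$, and let $E$ be a finite set. We denote by $\TT(W,E)$ the set of pairs $(T,g)$, where $T$ is a rooted tree with vertex set $W$ and decorations $a(w)$, and $g:E\to W$ is a map, such that
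\begin{equation}\label{fert}
f_T(w)+|g^{-1}(w)|=j(w)+1\qquad\text{for all }w\in W.
\end{equation}
Summing over $w$ shows that $\TT(W,E)$ is empty unless $|E|=\wt W+1$. We view $\TT(W):=\TT(W,\emptyset)$ as a set of trees, and write $[T]$ for the isomorphism class of $T$.

\begin{lem}\label{label}
If $|E|=\wt W+1$, then $\displaystyle\jmath\big(\dbar^{\,|E|}\bx_W\big)=\sum_{(T,g)\in\TT(W,E)}[T]$.
\end{lem}

\begin{proof}
Suppose first that $E=\emptyset$, and write $\bx_W=\bx^\bk$. Every $T\in\TT(W)$ satisfies $\Phi(T)=\bx^\bk$. Conversely, if $\Phi(t)=\bx^\bk$, there are $\bk!$ bijections from the vertices of $t$ onto $W$ which respect the attached variables. They carry $t$ to the elements of $\TT(W)$ isomorphic to it, each being reached $|\mathrm{Aut}\,t|$ times. This settles the case $E=\emptyset$. In general, Leibniz' rule gives
\[
\dbar^{\,|E|}\bx_W=\sum_{g:E\to W}\ \prod_{w\in W}x^{a(w)}_{j(w)-|g^{-1}(w)|},
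\]
where $x_j^a:=0$ for $j\le-2$. We apply the first case to each nonzero term. For the other maps $g$, no tree satisfies \eqref{fert}.
\end{proof}

\begin{prop}\label{bck}
For every monomial $\bx_V$ of weight $-1$,
\[
\DB\big(\jmath(\bx_V)\big)=\sum_{\bc\in\Adm(\bx_V)}\jmath(P^\bc)\otimes\jmath(R^\bc).
\]
\end{prop}

\begin{proof}
By Lemma \ref{label}, the left-hand side is $\jmath(\bx_V)\otimes\un$, which accounts for the total cut, plus a sum over pairs $(T,W)$ with $T\in\TT(V)$. We group these pairs according to the partition $\bc$ of $V\setminus W$ into connected components.

For fixed $\bc$, giving $T$ amounts to giving a rooted tree $T_B$ on each $B\in\bc$, a rooted tree $T_W$ on $W$, and the map $g:\bc\to W$ which sends $B$ to the parent of the root of $T_B$. The condition $T\in\TT(V)$ says that $T_B\in\TT(B)$ for all $B$, which forces $\wt B=-1$, and that $(T_W,g)\in\TT(W,\bc)$. So only admissible cuts occur, and by Lemma \ref{label} the cut $\bc$ contributes $\jmath(P^\bc)\otimes\jmath(R^\bc)$.
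\end{proof}

\begin{rmk}
Together with Corollary \ref{cuts}, this shows that $\jmath$ is a Hopf algebra morphism. Conversely, if one starts as in \cite{ZGM24} from the fact that $\jmath$ is an injective Hopf algebra morphism, Proposition \ref{bck} gives a bijective proof of Corollary \ref{cuts}.
\end{rmk}

\subsection{Extraction-contraction}
Let $A=\{*\}$. A \textsl{covering subforest} of a monomial $\bx_V$ of weight $-1$ is a partition $\pi$ of $V$ into blocks of weight at least $-1$. Summing over these partitions, we define an algebra morphism $\Gamma$ by
\begin{equation}\label{gamma}
\Gamma(\bx_V):=\sum_\pi\Big(\bigodot_{B\in\pi}\dbar^{\,\wt B+1}\bx_B\Big)\otimes\prod_{B\in\pi}x_{\wt B}.
\end{equation}
In \cite{ZGM24} the left-hand factor is written $\|\pi\|^{-1}\,\dbar^{\,r}\big(\bigodot_B\bx_B\big)$, where $r=|\pi|-1=\sum_B(\wt B+1)$ and $\|\pi\|=r!/\prod_B(\wt B+1)!$. Expanding this by Leibniz' rule for $\odot$ gives the factor in \eqref{gamma}, plus terms containing a monomial of weight at most $-2$. Such monomials are sent to zero by the extension of $\jmath$ used there, so the next statement is \cite[Theorem 15]{ZGM24}.

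\begin{thm}\label{ec}
We have $\Gamma\circ\jmath=(\jmath\otimes\jmath)\circ\Gamma$.
\end{thm}

\begin{proof}
Both sides are algebra morphisms, so we evaluate them on $\bx_V$. By Lemma \ref{label}, $\Gamma(\jmath(\bx_V))$ is a sum over pairs $(T,\pi)$, where $T\in\TT(V)$ and the blocks of $\pi$ are connected in $T$. For fixed $\pi$, a rooted tree $T$ on $V$ with connected blocks amounts to the following data:
\begin{itemize}
\item a rooted tree $U=T/\pi$ with vertex set $\pi$;
\item for each block $B$, a rooted tree $T_B$ on $B$ and a map $g_B:E_B\to B$, where $E_B$ is the set of children of $B$ in $U$.
\end{itemize}
The tree $T$ is recovered by attaching the root of $T_C$ to $g_B(C)$ for each $C\in E_B$. It belongs to $\TT(V)$ if and only if $(T_B,g_B)\in\TT(B,E_B)$ for all $B$.

This forces $|E_B|=\wt B+1$ for all $B$. In other words, $\pi$ is a covering subforest, and $U$ belongs to the set $\TT(\pi)$ associated with the monomial $\prod_{B\in\pi}x_{\wt B}$. For each such $U$, Lemma \ref{label} shows that the sum over the pairs $(T_B,g_B)$ is
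\[
\Big(\prod_{B\in\pi}\jmath\big(\dbar^{\,\wt B+1}\bx_B\big)\Big)\otimes[U].
\]
By the same lemma, the classes $[U]$ add up to $\jmath\big(\prod_Bx_{\wt B}\big)$. Summing over $\pi$ gives the image of \eqref{gamma} under $\jmath\otimes\jmath$.
\end{proof}

\end{document}
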